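\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{\mathbb{H}om}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\R}{R^\omega}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\bt}{\boxtimes}

\begin{document}

\title[Brown's dichotomy]{A short proof of Brown's dichotomy for embeddings of II$_1$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a separable II$_1$-factor $N\subset\R$, Brown's space $\Hom(N,\R)$ is either a point or a non-separable, infinite-dimensional, complete metric space with convex-like structure. We deduce this directly from Connes's theorem on injective factors. One average over a compact group and one choice of subsequence produce a continuum of uniformly disjoint embeddings, and disjoint embeddings span simplices. We also show that the metric axiom of convexity has to be read with the $1$-norm version of Brown's metric; with the $2$-norm version it can be impossible to satisfy.
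\end{abstract}

\maketitle

\section{Introduction}

Much can be learned about an algebra by asking in how many ways it fits inside a fixed larger one. For II$_1$-factors, Brown \cite{Br} organized the answer into a geometric object.

\begin{defn}
Let $R$ be the hyperfinite II$_1$-factor and $\R$ its tracial ultrapower along a free ultrafilter $\omega$ on $\mathbb N$. For a II$_1$-factor $N$, we write $\Hom(N,\R)$ for the set of unitary conjugacy classes $[\pi]$ of \emph{embeddings}, i.e., unital $*$-homomorphisms, $\pi\colon N\to\R$.
\end{defn}

Throughout, $N\subset\R$ is a II$_1$-factor with separable predual, generated by a fixed sequence of contractions $a_1,a_2,\ldots$. All normalized traces are called $\tau$, and $\|x\|_p=\tau(|x|^p)^{1/p}$. Since a II$_1$-factor has only one tracial state, embeddings preserve $\tau$ and these norms.

\begin{defn}
For embeddings $\pi,\rho\colon N\to\R$, put
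\begin{align*}
D(\pi,\rho)&=\Big(\sum_k4^{-k}\|\pi(a_k)-\rho(a_k)\|_2^2\Big)^{1/2},\\
D_1(\pi,\rho)&=\sum_k4^{-k}\|\pi(a_k)-\rho(a_k)\|_1.
\end{align*}
Let $\dist([\pi],[\rho])$ and $\dist_1([\pi],[\rho])$ be the infima of $D$ and $D_1$ over all representatives of the two classes.
\end{defn}

Brown's metric is $\dist$. From $\|x\|_1^2\leq\|x\|_2^2\leq\|x\|\,\|x\|_1$ and Cauchy--Schwarz we get
\begin{equation}\label{eq:equiv}
\dist_1\leq\dist\leq\sqrt{2\,\dist_1},
\end{equation}
so $\dist$ and $\dist_1$ have the same open sets and the same Cauchy sequences.

The main theorem of \cite{Br}, Theorem 4.7 there and Theorem \ref{thm:main} below, is a dichotomy. When $N\cong R$, the space $\Hom(N,\R)$ is a point. Otherwise it has at least continuum many points, none of them isolated, and is not compact, second countable or finite-dimensional. In both cases it is complete and has a convex-like structure.

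The original proof draws on Jung's theorem that a one-point space forces $N\cong R$ \cite{Ju}, and on Ozawa's non-separability theorem \cite[Appendix]{Br}. The latter uses two results of Haagerup on tensor norms \cite{Ha}, together with a lemma for lifting tuples out of an ultraproduct without increasing such norms. Infinite dimensionality then comes from a dimension theory for abstract convex-like spaces \cite[Section 2]{Br}, for which one can now substitute the Banach space embedding of Capraro and Fritz \cite{CF}.\footnote{Atkinson and Kunnawalkam Elayavalli \cite{AKE} have extended the theorems of Jung and Ozawa to arbitrary ultraproducts of II$_1$-factors, by way of completely positive maps.} We need none of these results. Three observations take their place.

\begin{enumerate}
\item If $N\ncong R$, then no element of $\R$ comes close to intertwining $N$ with a finite-dimensional algebra, since averaging would turn such elements into a hypertrace (Lemma \ref{lem:gap}).

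\item Tested on contractions, and with a small additive error allowed, this estimate passes automatically to the coordinates of $\R$. Reindexing the coordinates then gives a continuum of embeddings that are far apart and have no nonzero intertwiners (Proposition \ref{prop:disjoint}).

\item When there are no intertwiners, a convex combination determines its coefficients. So $\Hom(N,\R)$ contains simplices of all dimensions (Lemma \ref{lem:simplex}).
\end{enumerate}

The one deep input is Connes's theorem \cite{Co}, on which the proofs of Jung and Ozawa also depend.

Each step has predecessors. For unitary intertwiners, (1) is essentially \cite[Lemma 2.6]{Ju}, and Jung already plays a fixed matrix model against much finer ones. Averaging over a finite-dimensional unitary group is a classical route to injectivity; compare Kishimoto's criterion, recorded in \cite{AKE}. The plan of choosing mutually distant matrix models and running through them along eventually different subsequences is Ozawa's.\footnote{His estimate would exclude all intertwiners too, although he applies it only to unitaries.} Step (3) is related to Atkinson's theorem that finitely many extreme points span a simplex \cite{At2}. What we add is that tensor norms and special lifts are unnecessary, and that a single family of embeddings settles cardinality, separability and dimension together.

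One point in Brown's statement needs correcting. The definition of a convex-like structure includes two Lipschitz inequalities, and these are sensitive to the formula for the metric. We prove them for $\dist_1$. This is not a loss, because for $\dist$ the assertion is false in general (Proposition \ref{prop:T}). Everything else is proved for both metrics.

Section \ref{sec:tech} proves some standard facts about $\R$, and Section \ref{sec:convex} sets up convex combinations. The three steps and the theorem occupy Section \ref{sec:disjoint}. Section \ref{sec:metric}, which is not needed for the proof, explains the change of metric.

\section{Standard facts}\label{sec:tech}

We write elements of $\R$ as bounded sequences $(x_n)$ and identify $R$ with the constant sequences. Contractions lift to sequences of contractions, and unitaries to sequences of unitaries.

\subsection{Completeness}

For each $x\in N$ and $\e>0$ there is an $\eta>0$ such that, for all embeddings $\pi$ and $\rho$,
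\begin{equation}\label{eq:unif}
D(\pi,\rho)<\eta\quad\Longrightarrow\quad\|\pi(x)-\rho(x)\|_2<\e.
\end{equation}
Indeed, telescoping gives this for $*$-polynomials in the $a_k$, and these are $2$-norm dense in $N$.

\begin{lem}[cf.\ \cite{Sh}, \cite{Br}]\label{lem:complete}
The infimum defining $\dist$ is attained, and $\dist$ and $\dist_1$ are bounded, complete metrics.
\end{lem}

\begin{proof}
Both are clearly bounded pseudometrics, and by \eqref{eq:equiv} it is enough to treat $\dist$. Lift $\pi(a_k)$ and $\rho(a_k)$ to sequences of contractions $(x_{k,n})_n$ and $(y_{k,n})_n$. For a unitary $v=(v_n)$ we have
\[
D(\pi,\Ad v\circ\rho)^2=\lim_{n\to\omega}\sum_k4^{-k}\|x_{k,n}-v_ny_{k,n}v_n^*\|_2^2 .
\]
Hence the infimum is attained by letting $v_n\in\cU(R)$ minimize the $n$th sum to within $1/n$. In particular, classes at distance zero are equal.

Given a Cauchy sequence $[\pi_j]$, pass to a subsequence and choose representatives one after another so that $D(\pi_j,\pi_{j+1})<2^{-j}$. By \eqref{eq:unif}, each bounded sequence $(\pi_j(x))_j$ is $2$-norm Cauchy, so it has a limit $\pi(x)\in\R$. Multiplication is $2$-norm continuous on bounded sets, so $\pi$ is an embedding, and $D(\pi_j,\pi)\to0$.
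\end{proof}

\subsection{Embeddings of $R$}

An embedding $\alpha\colon R\to R$ acts on $\R$ coordinatewise, and we call this map $\alpha^\omega$.

\begin{lem}[{cf.\ \cite[Section 3.1]{Br}}]\label{lem:inner}
The space $\Hom(R,\R)$ is a point. Also, $[\alpha^\omega\circ\pi]=[\pi]$ for all embeddings $\alpha\colon R\to R$ and $\pi\colon N\to\R$.
\end{lem}

\begin{proof}
Any two embeddings of a matrix algebra into a II$_1$-factor are conjugate, and $R$ is generated by an increasing sequence of matrix algebras. So any two embeddings of $R$ into a II$_1$-factor are approximately conjugate, pointwise in $2$-norm. With Lemma \ref{lem:complete}, this gives the first claim. For the second, write $\pi(a_k)=(x_{k,n})_n$ and pick $v_n\in\cU(R)$ with $\|\alpha(x_{k,n})-v_nx_{k,n}v_n^*\|_2<1/n$ for $k\leq n$. Then $(v_n)$ conjugates $\pi$ to $\alpha^\omega\circ\pi$.
\end{proof}

\subsection{Hypertraces}

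Here is Connes's theorem in the form we use.\footnote{The representation is immaterial. Such a state $\p$ is $N$-central and restricts to $\tau$ on $N$. For $T\geq0$, the functional $x\mapsto\p(Tx)$ on $N$ is therefore positive and dominated by $\|T\|\tau$. So $\tau(E(T)x)=\p(Tx)$ defines a conditional expectation $E\colon B(H)\to N$, and $N$ is injective.}

\begin{thm}[{\cite[Theorem 5.1]{Co}}]\label{thm:connes}
Let $N\subset B(H)$ be a II$_1$-factor with separable predual. If some state on $B(H)$ is invariant under $\Ad u$ for every $u\in\cU(N)$, then $N\cong R$.
\end{thm}

\section{Convex combinations in $\Hom(N,\R)$}\label{sec:convex}

\begin{defn}[{\cite[Definition 2.1]{Br}}]\label{defn:convex}
A \emph{convex-like structure} on a bounded, complete metric space $(X,\varrho)$ assigns a point $\sum t_ix_i\in X$ to each probability vector $(t_1,\ldots,t_n)$ and each $(x_1,\ldots,x_n)\in X^n$, subject to the following rules.
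\begin{enumerate}
\item[(a)] The order of the terms is irrelevant.
\item[(b)] Two terms $t_1x+t_2x$ may be merged into $(t_1+t_2)x$.
\item[(c)] If $t_j=1$, then $\sum t_ix_i=x_j$.
\item[(d)] For some constant $C$,
\begin{align*}
\varrho\Big(\sum t_ix_i,\sum t_i'x_i\Big)&\leq C\sum|t_i-t_i'|,\\
\varrho\Big(\sum t_ix_i,\sum t_iy_i\Big)&\leq\sum t_i\,\varrho(x_i,y_i).
\end{align*}
\item[(e)] For $0\leq s\leq1$,
\[
s\Big(\sum t_ix_i\Big)+(1-s)\Big(\sum t_j'y_j\Big)=\sum st_ix_i+\sum(1-s)t_j'y_j.
\]
\end{enumerate}
\end{defn}

Brown builds his operation from corners of $\R$ and then describes it with tensor products \cite[Example 4.5]{Br}. Like Atkinson \cite{At1}, we start from the second description. Apart from the use of the $1$-norm, the verification below follows theirs.

Fix an isomorphism $\theta\colon R\bar\otimes R\to R$ and abbreviate $\theta(a\otimes b)$ to $a\bt b$. For $a\in R$ and $x=(x_n)\in\R$, let $a\bt x=(a\bt x_n)\in\R$. These elements obey the usual rules for elementary tensors, including $\|a\bt x\|_1=\|a\|_1\|x\|_1$.

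\begin{defn}
Choose projections $p_1,\ldots,p_n\in R$ with sum $1$ and traces $t_1,\ldots,t_n$, and set
\[
\sum t_i[\pi_i]=\Big[\sum p_i\bt\pi_i\Big],
\]
where $p\bt\pi$ is the map $x\mapsto p\bt\pi(x)$.
\end{defn}

Changing the representatives $\pi_i$ conjugates $\sum p_i\bt\pi_i$ by a unitary $\sum p_i\bt u_i$, and changing the projections conjugates it by a unitary $v\bt1$. So the class is well defined.

\begin{prop}\label{prop:convex}
This operation is a convex-like structure on $(\Hom(N,\R),\dist_1)$, with $C=1$.
\end{prop}

\begin{proof}
Rules (a) and (b) are visible in the formula. Rule (c) says that $[1\bt\pi]=[\pi]$, which is Lemma \ref{lem:inner} for $\alpha(b)=1\bt b$.

The left side of (e) is represented by
\[
\sum q\bt(p_i\bt\pi_i)+\sum(1-q)\bt(p_j'\bt\rho_j),
\]
where $q,p_i,p_j'$ have traces $s,t_i,t_j'$. Apply Lemma \ref{lem:inner} to the automorphism $a\bt(b\bt c)\mapsto(a\bt b)\bt c$ of $R$. This moves the brackets and produces a representative of the right side.

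For (d), take orthogonal projections $e_i\in R$ of trace $\min(t_i,t_i')$. Enlarge them in two ways to partitions of unity, $(p_i)$ with traces $t_i$ and $(p_i')$ with traces $t_i'$. For each $i$, one of $p_i,p_i'$ equals $e_i$ and lies under the other. Hence
\[
D_1\Big(\sum p_i\bt\pi_i,\sum p_i'\bt\pi_i\Big)\leq\sum\|p_i-p_i'\|_1=\sum|t_i-t_i'|.
\]
The triangle inequality also gives
\[
D_1\Big(\sum p_i\bt\pi_i,\sum p_i\bt\rho_i\Big)\leq\sum t_iD_1(\pi_i,\rho_i),
\]
and we finish by taking the infimum over representatives.
\end{proof}

\section{Disjoint points of $\Hom(N,\R)$}\label{sec:disjoint}

\begin{defn}
Embeddings $\pi,\rho\colon N\to\R$ are \emph{disjoint} if $w=0$ is the only element of $\R$ with $\pi(x)w=w\rho(x)$ for all $x\in N$.
\end{defn}

This relation is symmetric (take adjoints) and depends only on $[\pi]$ and $[\rho]$. Our supply of disjoint embeddings comes from the next estimate.

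\begin{lem}\label{lem:gap}
If $N\ncong R$, there are a finite set $F\subset\cU(N)$ and a $\delta>0$ such that
\[
\max_{u\in F}\|uw-wy_u\|_2\geq\delta\|w\|_2
\]
for every $w\in\R$, every finite-dimensional unital $*$-subalgebra $A\subset\R$ and every family $(y_u)_{u\in F}$ in $\cU(A)$.
\end{lem}

\begin{proof}
Let $N$ act on $H=L^2(\R)$ by left multiplication. Suppose the inequality fails for a pair $(F,\delta)$, with witnesses $w$, $A$ and $(y_u)$. Scale $w$ so that $\|w\|_2=1$, and use Haar measure to define a state on $B(H)$:
\[
\p_{F,\delta}(T)=\int_{\cU(A)}\langle T(wa),wa\rangle\,da .
\]
For $u\in F$, replacing $w$ by $uw$ turns the integral into $\p_{F,\delta}(u^*Tu)$, whereas replacing $w$ by $wy_u$ leaves it unchanged. Therefore
\[
|\p_{F,\delta}(u^*Tu)-\p_{F,\delta}(T)|\leq2\|T\|\,\|uw-wy_u\|_2\leq2\delta\|T\|.
\]
If every pair failed, a weak$^*$ cluster point of these states, as $F$ increases and $\delta\to0$, would be invariant under all of $\cU(N)$. Theorem \ref{thm:connes} would then give $N\cong R$.
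\end{proof}

We now apply the lemma with the coordinates of $N$'s own generators in the role of the $y_u$.

\begin{prop}\label{prop:disjoint}
Suppose $N\ncong R$, and let $F$ and $\delta$ be as in Lemma \ref{lem:gap}. There are embeddings $\pi_s\colon N\to\R$, indexed by the real numbers $s\geq1$, such that
\begin{equation}\label{eq:gap}
\max_{u\in F}\|\pi_s(u)w-w\pi_t(u)\|_2\geq\delta\|w\|_2\qquad(s>t,\ w\in\R).
\end{equation}
In particular, they are pairwise disjoint, and there is an $\eta>0$ with $\dist([\pi_s],[\pi_t])\geq\eta$ whenever $s\neq t$.
\end{prop}

\begin{proof}
Extend $F=\{u_1,\ldots,u_m\}$ to a sequence of unitaries $u_1,u_2,\ldots$ generating $N$. Write $u_k=(u_{k,n})_n$, where for each $n$ the $u_{k,n}$ are unitaries in one matrix subalgebra $A_n\subset R$.\footnote{Write $u_k=e^{ih_k}$ and lift $h_k$ to a bounded self-adjoint sequence $(h_{k,n})_n$. Take $A_n$ so large that the trace-preserving expectation $E_n$ onto it satisfies $\|E_n(h_{k,n})-h_{k,n}\|_2<1/n$ for $k\leq n$, and put $u_{k,n}=\exp(iE_n(h_{k,n}))$.} For $l\in\mathbb N$ and $\e>0$, let $S(l,\e)$ be the set of $n$ such that
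\[
\max_{k\leq m}\|u_{k,n}w-wu_{k,l}\|_2\geq\delta\|w\|_2-\e\quad\text{for all contractions }w\in R.
\]
Then $S(l,\e)\in\omega$. Otherwise, pick a violating contraction $w_n$ for each $n\notin S(l,\e)$, and let $w_n=0$ for the other $n$. The element $w=(w_n)\in\R$ satisfies
\[
\max_{k\leq m}\|u_kw-wu_{k,l}\|_2\leq\delta\|w\|_2-\e,
\]
which contradicts Lemma \ref{lem:gap} for the algebra of constant sequences $A_l\subset\R$.

List the $*$-monomials in countably many variables as $W_1,W_2,\ldots$. Choose indices $n(1),n(2),\ldots$ recursively so that
\begin{enumerate}
\item[(i)] $|\tau(W_i(u_{1,n(j)},u_{2,n(j)},\ldots))-\tau(W_i(u_1,u_2,\ldots))|<1/j$ for $i\leq j$;
\item[(ii)] $n(j)\in S(n(i),1/j)$ for $i<j$.
\end{enumerate}
This is possible because each stage asks $n(j)$ to lie in finitely many members of $\omega$. For $s\geq1$, define
\[
\pi_s(u_k)=\big(u_{k,\,n(\lfloor sj\rfloor)}\big)_j\in\R .
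\]
By (i), these unitaries have the same joint $*$-moments as the $u_k$, so $\pi_s$ extends to an embedding of $N$.

Let $s>t$. For all large $j$ we have $\lfloor sj\rfloor>\lfloor tj\rfloor\geq j$, and then (ii) gives
\[
n(\lfloor sj\rfloor)\in S\big(n(\lfloor tj\rfloor),1/j\big).
\]
Given a sequence of contractions $w=(w_j)$, apply the inequality defining this set to $w_j$ and let $j\to\omega$. This proves \eqref{eq:gap} for contractions, and hence for all $w$ by scaling. Disjointness is immediate. The bound $\eta$ comes from \eqref{eq:gap} for unitary $w$, together with \eqref{eq:unif}.
\end{proof}

\begin{lem}\label{lem:simplex}
If $\rho_0,\ldots,\rho_n$ are pairwise disjoint embeddings, then $(t_0,\ldots,t_n)\mapsto\sum t_i[\rho_i]$ maps the standard $n$-simplex homeomorphically onto a closed subset of $\Hom(N,\R)$.
\end{lem}

\begin{proof}
The map is continuous by Proposition \ref{prop:convex} and its domain is compact, so we only need injectivity. Suppose $(p_i)$ and $(q_i)$ are partitions of unity in $R$, and $v\in\R$ is a unitary with
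\[
\Big(\sum p_i\bt\rho_i(x)\Big)v=v\Big(\sum q_i\bt\rho_i(x)\Big)\qquad(x\in N).
\]
Multiplying by $P_i=p_i\bt1$ on the left and $Q_j=q_j\bt1$ on the right gives
\[
(1\bt\rho_i(x))\,P_ivQ_j=P_ivQ_j\,(1\bt\rho_j(x)).
\]
Since $[1\bt\rho_i]=[\rho_i]$, disjointness forces $P_ivQ_j=0$ for $i\neq j$. Thus $P_iv=P_ivQ_i=vQ_i$, and so $\tau(p_i)=\tau(q_i)$.
\end{proof}

Brown's dichotomy can now be read off.

\begin{thm}\label{thm:main}
For a separable II$_1$-factor $N\subset\R$ and $X=\Hom(N,\R)$, these conditions are equivalent:
\begin{enumerate}
\item $N\cong R$;
\item $X$ has exactly one point;
\item $X$ has fewer than continuum many points;
\item $X$ is second countable;
\item $X$ is compact;
\item some point of $X$ is isolated;
\item $X$ has finite covering dimension.
\end{enumerate}
Moreover, $X$ is complete for both $\dist$ and $\dist_1$, and $(X,\dist_1)$ has a convex-like structure. When $N\ncong R$, this space is non-separable and infinite-dimensional.
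\end{thm}

\begin{proof}
Completeness and convexity are Lemma \ref{lem:complete} and Proposition \ref{prop:convex}. If $N\cong R$, then $X$ is a point by Lemma \ref{lem:inner}, and (2)--(7) all hold.

Suppose $N\ncong R$. Proposition \ref{prop:disjoint} gives continuum many points at mutual distance at least $\eta$. So $X$ is not separable, and (2)--(5) fail. Any two points are joined by the path $t\mapsto tx+(1-t)y$, and a connected metric space with more than one point has no isolated points, so (6) fails. Finally, Proposition \ref{prop:disjoint} and Lemma \ref{lem:simplex} place a closed $n$-simplex in $X$ for every $n$. An $n$-simplex has covering dimension $n$, and passing to a closed subset cannot raise dimension (see \cite{En}). So (7) fails.
\end{proof}

\section{A concluding remark on the metric}\label{sec:metric}

In \cite[Proposition 4.6]{Br}, rule (d) is asserted for $\dist$. The argument there uses $\|p_i-p_i'\|_2=|t_i-t_i'|$, but the $2$-norm in question is $|t_i-t_i'|^{1/2}$. The next example shows that neither a better estimate nor a different operation can repair this. It rests on the familiar fact that nearby embeddings of a property (T) factor have large intertwiners (cf.\ \cite[Corollary 5.4]{Br}, where this is credited to Popa).

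\begin{prop}\label{prop:T}
Let $\Gamma=\mathrm{SL}(3,\mathbb Z)$, let $N=L(\Gamma)$, and let $(a_k)$ enumerate $\Gamma$. Then $N$ embeds into $\R$, but $(\Hom(N,\R),\dist)$ admits no convex-like structure.
\end{prop}

\begin{proof}
The group $\Gamma$ is i.c.c., residually finite and non-amenable. So $N$ is a non-hyperfinite II$_1$-factor that embeds into $\R$, and $\Hom(N,\R)$ has more than one point. Rule (d) would join any two points by a Lipschitz path. We show that every $L$-Lipschitz path $([\rho_t])_{0\leq t\leq1}$ has equal endpoints.

Given embeddings $\pi$ and $\rho$, let the unitary $u$ attain $\dist([\pi],[\rho])$, and let $\Gamma$ act on $L^2(\R)$ by $\xi\mapsto\pi(g)\xi\rho(g)^*$. The projection $w$ of $u$ onto the fixed vectors lies in the closed convex hull of the orbit of $u$, so it is an element of $\R$ intertwining $\pi$ and $\rho$. Property (T) \cite{BHV} bounds the distance from any vector to the fixed vectors by a constant times its largest displacement under a fixed finite subset of $\Gamma$. Hence $\|u-w\|_2\leq K\dist([\pi],[\rho])$, with $K$ independent of $\pi$ and $\rho$. The kernel projection $e$ of $w$ therefore satisfies
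\[
\tau(e)=\|(u-w)e\|_2^2\leq K^2\dist([\pi],[\rho])^2 .
\]

Apply this to the $n$ pairs $\rho_{(j-1)/n},\rho_{j/n}$ and multiply the resulting intertwiners in order. The trace of the kernel projection is subadditive under products, so we obtain an intertwiner of $\rho_0$ and $\rho_1$ whose kernel has trace at most $n(KL/n)^2=K^2L^2/n$. Its polar part $v$ is again an intertwiner, and extends to a unitary $\tilde v$ with $\|\tilde v-v\|_2\leq KL/\sqrt n$. Conjugating by $\tilde v$ shows that $\dist([\rho_0],[\rho_1])\leq2KL/\sqrt n$. Since $n$ is arbitrary, $[\rho_0]=[\rho_1]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At1} S. Atkinson, \emph{Convex sets associated to C$^*$-algebras}, J. Funct. Anal. \textbf{271} (2016); arXiv:1509.00822.

\bibitem{At2} S. Atkinson, \emph{Minimal faces and Schur's lemma for embeddings into $R^{\mathcal U}$}, arXiv:1608.08189.

\bibitem{AKE} S. Atkinson and S. Kunnawalkam Elayavalli, \emph{On ultraproduct embeddings and amenability for tracial von Neumann algebras}, Int. Math. Res. Not. (2021); arXiv:1907.03359.

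\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{Br} N. P. Brown, \emph{Topological dynamical systems associated to II$_1$-factors}, with an appendix by N. Ozawa, Adv. Math. \textbf{227} (2011), 1665--1699; arXiv:1010.1214.

\bibitem{CF} V. Capraro and T. Fritz, \emph{On the axiomatization of convex subsets of Banach spaces}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2127--2135.

\bibitem{Co} A. Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{En} R. Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem{Ha} U. Haagerup, \emph{Injectivity and decomposition of completely bounded maps}, Lecture Notes in Math. \textbf{1132}, Springer, 1985, 170--222.

\bibitem{Ju} K. Jung, \emph{Amenability, tubularity, and embeddings into $\mathcal R^\omega$}, Math. Ann. \textbf{338} (2007), 241--248; arXiv:math/0506108.

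\bibitem{Sh} D. Sherman, \emph{Notes on automorphisms of ultrapowers of II$_1$ factors}, Studia Math. \textbf{195} (2009), 201--217.

\end{thebibliography}

\end{document}
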